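\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,enumerate}

\title[Fractional integration on homogeneous cones]{The Hardy--Littlewood--Sobolev theorem for Riesz measures on homogeneous cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We consider the fractional integrals of G{\aa}rding and Gindikin, that is, the operators of convolution with the Riesz distributions of a homogeneous convex cone. For every such cone, and every parameter in its Gindikin--Wallach set, we find all pairs $(p,q)$ for which the operator maps $L^p$ to $L^q$. This includes the singular measures attached to the discrete Wallach points of a symmetric cone of any rank. For $p\leq 2\leq q$, $p\neq q$, we obtain the answer for all complex parameters. The proof uses analytic continuation in the parameter and a reduction to a cone of smaller rank.
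\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a homogeneous cone in a real vector space $V$ of dimension $n$. S.~Gindikin \cite{GIN1}, extending work of M.~Riesz and L.~G{\aa}rding, attached to $\Omega$ an entire family of distributions $R_\bs$, $\bs\in\C^r$, where $r$ is the rank of $\Omega$. Convolution with $R_\bs$ generalises the Riemann--Liouville integral. The parameters for which $R_\bs$ is a positive measure form the Gindikin--Wallach set \cite{GIN2,ISHI}. If $\Omega$ is an irreducible symmetric cone of degree $d$ and $\bs=(\alpha,\dots,\alpha)$, they are the points $\alpha>(r-1)\frac d2$ together with the points $\alpha=l\frac d2$, $0\leq l\leq r-1$. At the latter the measure is carried by the boundary elements of rank $l$.

A basic problem about a fractional integral is to decide when it maps $L^p$ to $L^q$. For the half-line and $0<\alpha<1$, Hardy and Littlewood \cite{HL} showed that this happens exactly when $\frac1p-\frac1q=\alpha$ and $1<p<q<\infty$. For the light cone, which has rank two, estimates with $q=p'$ go back to R.~Strichartz \cite{STR1}. The full range for the positive Riesz measures of that cone was found by D.~Oberlin \cite{OBE}, and it is smaller than homogeneity alone would predict. The related estimates for the wave operator are studied in \cite{KRS,HAR,JKL}, and Riesz potentials on spaces of rectangular matrices in \cite{RUB}. To our knowledge, the range has not been determined for the symmetric cones of rank at least three, nor for non-symmetric cones.

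In this paper we determine it for all homogeneous cones and all positive Riesz measures. The answer involves the parameter $\bt$ for which $R_\bt$ is a multiple of the indicator function of $\Omega$, and one integer $\delta$, which equals $(r-1)d$ for an irreducible symmetric cone. Apart from the obvious cases $\bs=0$, $p=q$ and $\bs=\bt$, $(p,q)=(1,\infty)$, the operator is bounded if and only if
$$\bs=\theta\bt,\qquad \frac1p-\frac1q=\theta\in(0,1),\qquad \min(q,p')>\frac{2(\delta+1)}{(\delta+2)(1-\theta)}.$$
For example, let $1\leq l\leq r$. On the space of real symmetric $r\times r$ matrices, the operator
$$f\longmapsto\int_{\R^{r\times l}}f(\,\cdot-YY^T)\,dY$$
maps $L^p$ to $L^q$ exactly when $\frac1p-\frac1q=\frac{l}{r+1}$ and $\min(q,p')>\frac{2r}{r+1-l}$.

Interpolation between the evident bounds $L^2\to L^2$ and $L^1\to L^\infty$ gives only the pair with $q=p'$. To obtain the other pairs we continue $R_{\theta\bt}$ to the interval $0<\theta<\frac1{\delta+2}$, where it is in general not a positive measure, and prove there an estimate from $L^p$ to $L^2$. The modulus of the Fourier transform of $R_{\theta\bt}$ is the product of the corresponding function for a cone of rank $r-1$ and of a power of the defining function of a paraboloid. This paraboloid depends on the remaining frequencies, and it degenerates and changes signature as they vary. The factor, however, comes with exactly the power of the discriminant that makes the estimate uniform.

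The tools used in each step are classical. Analytic families of this kind were used in rank two in \cite{STR1,OBE}. The estimate for a single paraboloid is of Strichartz type \cite{STR2}, and we prove it by the method of J.~Ginibre and G.~Velo \cite{GV}. Freezing some frequencies and applying Minkowski's inequality is a familiar device in restriction theory (see for instance \cite{NIC}).

Section~2 contains the structure theory of homogeneous cones and of their Riesz distributions, in a form suited to induction on the rank. In Section~3 we prove a weighted inequality for the Fourier transform. In Section~4 we deduce from it the sufficient conditions for boundedness. In Section~5 we obtain the necessary conditions from the behaviour of $R_\bs$ along a family of boundary rays, and prove the main theorem. The appendix treats the paraboloid.

\section{Preliminaries on homogeneous cones}

An open convex cone containing no line is homogeneous if its group of linear automorphisms acts transitively on it. We use the following matrix form of E.~Vinberg's structure theory \cite{VIN}, for which we refer to \cite[Section~3]{GI}. Let $\nu_1,\dots,\nu_r$ be positive integers. For $j<k$, let $V_{kj}$ be a vector space of real $\nu_k\times\nu_j$ matrices, and assume that
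\begin{enumerate}
\item[(V1)] $AB\in V_{lj}$ for $A\in V_{lk}$, $B\in V_{kj}$, $j<k<l$;
\item[(V2)] $AB^T\in V_{lk}$ for $A\in V_{lj}$, $B\in V_{kj}$, $j<k<l$;
\item[(V3)] $BB^T\in\R I$ for $B\in V_{kj}$, $j<k$.
\end{enumerate}
Let $V$ be the space of symmetric block matrices whose diagonal blocks are scalar and whose $(k,j)$ block lies in $V_{kj}$ for $j<k$. Let $\Omega$ be the set of its positive definite elements. The lower triangular block matrices $h$ with $h_{kj}\in V_{kj}$ and $h_{jj}=h_jI$, $h_j>0$, form a group $H$. It acts simply transitively on $\Omega$ by $\rho(h)x=hxh^T$, and on the open dual cone $\Omega^*\subset V^*$ by the adjoint maps $\rho(h)^*$. Every homogeneous cone is linearly isomorphic to such a cone.

We set
$$n_{kj}=\dim V_{kj},\qquad n_j=\sum_{k>j}n_{kj},\qquad m_k=\sum_{j<k}n_{kj},$$
and
\begin{equation}\label{D:tau}
\tau_j=1+\frac{m_j+n_j}{2},\qquad \bt=(\tau_1,\dots,\tau_r),\qquad \delta=\max_j n_j.
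\end{equation}
The map $\rho(h)$ is triangular, with diagonal part $h_j^2$ on the $j$-th diagonal block and $h_jh_k$ on $V_{kj}$. Hence
\begin{equation}\label{E:det}
\det\rho(h)=\prod_jh_j^{2\tau_j}.
\end{equation}

\begin{lem}\label{L:dim}
If $n_{kj}>0$, then $n_j\geq n_k+1$. In particular, $n_k=\delta$ implies $m_k=0$.
\end{lem}
\begin{proof}
Let $B\in V_{kj}$ be nonzero. By (V3), $BB^T$ is invertible. So for $l>k$ the map $A\mapsto AB$ from $V_{lk}$ to $V_{lj}$ is injective, and $n_j\geq n_{kj}+n_k$.
\end{proof}

Deleting the first row and column of blocks gives a cone $\Omega'\subset V'$ of rank $r-1$. Its data are indexed by $2,\dots,r$ and marked with a prime. If $r=1$, then $V'=\Omega'=\{0\}$. We have
\begin{equation}\label{E:prime}
n_k'=n_k,\qquad \tau_k'=\tau_k-\tfrac12n_{k1}\qquad(k\geq2).
\end{equation}
Let $W=\bigoplus_{k>1}V_{k1}$, viewed as a space of block columns, and write the elements of $V$ as $x=(t,w,x')\in\R\oplus W\oplus V'$. By (V2) and (V3), $Q(w)=ww^T$ belongs to $\ov{\Omega'}$, and it is nonzero when $w\neq0$. Taking a Schur complement gives
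$$\Omega=\{(t,w,x')\mid t>0,\ x'-Q(w)/t\in\Omega'\}.$$

We fix a scalar product on $W$, to be normalised below, and extend it bilinearly. We write the elements of $V_\C^*$ as $\zeta=(a,b,\zeta')$, with
$$\pr\zeta x=at+2\pr bw+\pr{\zeta'}{x'}.$$
A symmetric operator $\phi(\zeta')$ on $W_\C$ is defined by $\pr{\phi(\zeta')w}{w}=\pr{\zeta'}{Q(w)}$. We then define, by induction on the rank, the rational functions
$$\sigma_1(\zeta)=a-\pr{\phi(\zeta')^{-1}b}{b},\qquad \sigma_k(\zeta)=\sigma_k'(\zeta')\quad(k\geq2).$$
They are homogeneous of degree one. For $\eta\in\Omega^*$ the operator $\phi(\eta')$ is positive definite, and
\begin{equation}\label{E:min}
\sigma_1(\eta)=\min_{u\in W}\pr{\eta}{(1,u,Q(u))}>0.
\end{equation}

\begin{lem}\label{L:sigma}\hfill
\begin{enumerate}[(i)]
\item For $h\in H$, $\sigma_j(\rho(h)^*\zeta)=h_j^2\sigma_j(\zeta)$.
\item The scalar product on $W$ can be normalised so that
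$$\det\phi(\zeta')=\prod_{k>1}\sigma_k'(\zeta')^{n_{k1}}.$$
\item The $\sigma_j$ are holomorphic on $\Omega^*+iV^*$, where
$$\Re\sigma_j(\eta+i\xi)\geq\sigma_j(\eta)>0,\qquad|\sigma_j(\eta+i\xi)|\leq C_\eta(1+|\xi|)^2.$$
\end{enumerate}
\end{lem}
\begin{proof}
The matrix $(1,u,Q(u))$ is the product of the block column $\binom Iu$ with its transpose. By (V1), $\rho(h)$ therefore maps the set of these matrices onto $h_1^2$ times itself, and \eqref{E:min} gives (i) for $j=1$. Since $\rho(h)$ preserves $V'$ and acts there as $\rho'(h')$, the other cases follow by induction.

The map $w\mapsto h'w$ of $W$ has determinant $\prod_{k>1}h_k^{n_{k1}}$, and $Q(h'w)=\rho'(h')Q(w)$. So the two sides of (ii) transform under $H'$ by the same character. By transitivity their quotient is a positive constant, and we make it equal to one by rescaling the scalar product.

Let $\zeta=\eta+i\xi$. The real part of $\phi(\zeta')$ is $\phi(\eta')$, so $\phi(\zeta')$ is invertible and $\nm{\phi(\zeta')^{-1}}\leq\nm{\phi(\eta')^{-1}}$. This gives the upper bound for $\sigma_1$. With $u=u_1+iu_2=-\phi(\zeta')^{-1}b$ we have
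$$\sigma_1(\zeta)=a+\pr b{u+\ov u}+\pr{\phi(\zeta')u}{\ov u}=\pr{\zeta}{(1,u_1,Q(u_1)+Q(u_2))}.$$
By \eqref{E:min} its real part is at least $\sigma_1(\eta)$. Now (iii) follows by induction.
\end{proof}

We keep the normalisation (ii) at every step of the induction, and use the Lebesgue measure $dx=dt\,dw\,dx'$. For $\bs\in\C^r$ let
$$\sigma^{-\bs}(\zeta)=\prod_j\sigma_j(\zeta)^{-s_j},\qquad\zeta\in\Omega^*+iV^*,$$
with principal branches. The \emph{Riesz distribution} $R_\bs$ is the tempered distribution supported in $\ov\Omega$ whose Laplace transform is $\sigma^{-\bs}$ \cite{GIN1,ISHI}. In other words, with the convention $\wh f(\xi)=\int e^{-i\pr\xi x}f(x)\,dx$, the Fourier transform of $e^{-\pr\eta\cdot}R_\bs$ is $\sigma^{-\bs}(\eta+i\xi)$ for every $\eta\in\Omega^*$. In particular $R_\bs\neq0$.

\begin{lem}\label{L:rec}
Let $\Re s_1>0$, and set $s_k'=s_k-\frac12n_{k1}$ for $k\geq2$. Then for $f\in C_0^\infty(V)$,
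$$R_\bs(f)=\frac{\pi^{-n_1/2}}{\Gamma(s_1)}\int_0^\infty\!\!\int_W t^{s_1-\tau_1}R'_{\bs'}\big(f(t,w,Q(w)/t+\cdot\,)\big)\,dw\,dt.$$
\end{lem}
\begin{proof}
Recall that $\tau_1=1+\frac{n_1}2$. For $\zeta\in\Omega^*+iV^*$, the Gaussian integral in $w$ and the Gamma integral in $t$ give
$$\frac{\pi^{-n_1/2}}{\Gamma(s_1)}\int_0^\infty\!\!\int_Wt^{s_1-\tau_1}e^{-\pr{\zeta}{(t,w,Q(w)/t)}}dw\,dt=\sigma_1(\zeta)^{-s_1}\det\phi(\zeta')^{-\frac12}.$$
By Lemma~\ref{L:sigma}(ii), the product of this function with $\sigma'^{-\bs'}(\zeta')$ is $\sigma^{-\bs}(\zeta)$. So the formula holds for $f=e^{-\pr\zeta\cdot}$. Fix $\eta\in\Omega^*$. A test function is an integral of the functions $e^{-\pr{\eta+i\xi}\cdot}$ against a Schwartz function of $\xi$, and the bounds in Lemma~\ref{L:sigma}(iii) justify the use of Fubini's theorem.
\end{proof}

Let us apply the lemma $r$ times to $\bs=\bt+i\by$, $\by\in\R^r$, using \eqref{E:prime}. We see that $R_{\bt+i\by}$ is a function of constant modulus on $\Omega$. By Stirling's formula, with $|\by|=\sum|y_j|$,
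\begin{equation}\label{E:sup}
\nm{R_{\bt+i\by}}_\infty=\prod_j\frac{\pi^{-n_j/2}}{|\Gamma(1+\frac{n_j}2+iy_j)|}\leq Ce^{\frac\pi2|\by|}.
\end{equation}

Finally we recall the positivity theorem of Gindikin and H.~Ishi \cite{GIN2,ISHI}. The distribution $R_\bs$ is a positive measure if and only if there exists $\varepsilon\in\{0,1\}^r$ such that, for every $k$,
\begin{equation}\label{E:GW}
s_k=\frac12\sum_{j<k}\varepsilon_jn_{kj}\ \text{ if }\varepsilon_k=0,\qquad s_k>\frac12\sum_{j<k}\varepsilon_jn_{kj}\ \text{ if }\varepsilon_k=1.
\end{equation}

\begin{lem}\label{L:first}
Assume that $\delta\geq1$ and $\theta>0$. If $R_{\theta\bt}$ is a positive measure, then $\theta\geq\frac1{\delta+2}$.
\end{lem}
\begin{proof}
Let $k$ be the smallest index with $m_k>0$. For $j<k$ we have $m_j=0$ and $\theta\tau_j>0$, so $\varepsilon_j=1$ in \eqref{E:GW}. Hence $\theta\tau_k\geq\frac{m_k}2$. Since $n_k\leq\delta-1$ by Lemma~\ref{L:dim},
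\begin{equation*}
\theta\geq\frac{m_k}{2+m_k+n_k}\geq\frac1{3+n_k}\geq\frac1{\delta+2}.\qedhere
\end{equation*}
\end{proof}

\section{A weighted inequality for the Fourier transform}

Wherever the $\sigma_j$ are defined and nonzero we set
$$M(\zeta)=\prod_j|\sigma_j(\zeta)|^{-\tau_j}.$$
This makes sense on the tube $\Omega^*+iV^*$ and almost everywhere on $V^*$. By \eqref{E:prime} and Lemma~\ref{L:sigma}(ii),
\begin{equation}\label{E:factor}
M(\zeta)=|\sigma_1(\zeta)|^{-\frac{n_1+2}2}\,|\det\phi(\zeta')|^{-\frac12}\,M'(\zeta').
\end{equation}

\begin{theo}\label{T:pitt}
Let $0\leq\theta<\frac1{\delta+2}$ and $\frac1p=\frac12+\theta$. There is a constant $C$ such that, for all $f\in C_0^\infty(V)$ and all $\eta\in\Omega^*$,
$$\int_{V^*}M(\eta+i\xi)^{2\theta}|\wh f(\xi)|^2d\xi\leq C\nm f_p^2.$$
\end{theo}

We first prove the corresponding statement on the edge of the tube.

\begin{lem}\label{L:edge}
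Under the same assumptions,
$$\int_{V^*}M(\xi)^{2\theta}|\wh f(\xi)|^2d\xi\leq C\nm f_p^2.$$
\end{lem}
\begin{proof}
We argue by induction on the rank, the case $V=\{0\}$ being trivial. Let $F(t,w,\xi')$ be the Fourier transform of $f$ in the variable $x'$. For almost every $\xi'$ the operator $\phi(\xi')$ is invertible. Since $\theta(n_1+2)<1$, Proposition~\ref{P:parab} applies with $B=\phi(\xi')$, and gives
$$\iint|\sigma_1(a,b,\xi')|^{-\theta(n_1+2)}|\wh f(a,b,\xi')|^2da\,db\leq C|\det\phi(\xi')|^{\theta}\nm{F(\cdot,\cdot,\xi')}_p^2.$$
Here $C$ does not depend on $\xi'$. The determinant cancels the one coming from \eqref{E:factor}. As $p\leq2$, Minkowski's integral inequality then yields
\begin{align*}
\int M(\xi)^{2\theta}|\wh f(\xi)|^2d\xi
&\leq C\int M'(\xi')^{2\theta}\Big(\iint|F(t,w,\xi')|^pdt\,dw\Big)^{\frac2p}d\xi'\\
&\leq C\bigg(\iint\Big(\int M'(\xi')^{2\theta}|F(t,w,\xi')|^2d\xi'\Big)^{\frac p2}dt\,dw\bigg)^{\frac2p}.
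\end{align*}
By \eqref{E:prime}, $\delta'\leq\delta$. The induction hypothesis therefore bounds the inner integral by $C\nm{f(t,w,\cdot)}_p^2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $dP(u)=\frac{du}{\pi(1+u^2)}$. If $g$ is a rational function of one variable with no zero and no pole in $\Re z>0$, then
$$\log|g(1)|=\int_\R\log|g(iu)|\,dP(u),$$
because this holds for each linear factor. By Lemma~\ref{L:sigma}(iii) we may take $g(z)=\sigma_j(z\eta+i\xi)$. For almost every $(\xi,u)$ we have $|g(iu)|=|\sigma_j(\xi+u\eta)|$. We multiply by $-2\theta\tau_j$, sum over $j$ and apply Jensen's inequality. This gives, for almost every $\xi$,
$$M(\eta+i\xi)^{2\theta}\leq\int_\R M(\xi+u\eta)^{2\theta}dP(u).$$
It remains to apply Lemma~\ref{L:edge} to the functions $e^{iu\pr\eta\cdot}f$, which have the same $L^p$ norm as $f$, and to integrate in $u$.
\end{proof}

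\section{An analytic family of operators}

Let $1\leq p,q\leq\infty$. We say that $R_\bs$ is \emph{of type} $(p,q)$ if
$$\nm{R_\bs*f}_q\leq C\nm f_p,\qquad f\in C_0^\infty(V).$$
With $\check f(x)=f(-x)$ we have $\int(R_\bs*f)g=\int(R_\bs*\check g)\check f$. Hence
\begin{equation}\label{E:dual}
R_\bs\text{ is of type }(p,q)\iff R_\bs\text{ is of type }(q',p').
\end{equation}
For $0<\theta<1$ we set
$$q_\theta=\frac{2(\delta+1)}{(\delta+2)(1-\theta)}.$$

We will not interpolate the operators of convolution with $R_\bs$ directly. Instead, for $\eta\in\Omega^*$ and $\Re s_j\geq0$, we consider
$$T^\eta_\bs f=(e^{-\pr\eta\cdot}R_\bs)*f.$$
By Lemma~\ref{L:sigma}(iii), the multiplier of this operator satisfies
\begin{equation}\label{E:mult}
|\sigma^{-\bs}(\eta+i\xi)|\leq e^{\frac\pi2|\Im\bs|}\prod_j|\sigma_j(\eta+i\xi)|^{-\Re s_j}\leq e^{\frac\pi2|\Im\bs|}\prod_j\sigma_j(\eta)^{-\Re s_j}.
\end{equation}
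Thus $T^\eta_\bs$ is bounded on $L^2(V)$.

\begin{pro}\label{P:suff}
Let $p\leq2\leq q$ and $\theta=\frac1p-\frac1q\in(0,1)$. If $\Re\bs=\theta\bt$ and $\min(q,p')>q_\theta$, then $R_\bs$ is of type $(p,q)$.
\end{pro}
\begin{proof}
By \eqref{E:dual} we may assume that $q\leq p'$. Let
$$\theta_0=1-\frac{q(1-\theta)}2,\qquad\frac1{p_0}=\frac12+\theta_0.$$
Note that $\frac1q+\frac1{p'}=1-\theta$. The inequalities $q\leq p'$, $q\geq2$ and $q>q_\theta$ are therefore equivalent, respectively, to
$$\theta_0\geq0,\qquad\theta_0\leq\theta,\qquad\theta_0<\frac1{\delta+2}.$$

Fix $\eta\in\Omega^*$ and consider the operators
$$S_z=T^\eta_{z\bt+i\Im\bs},\qquad\theta_0\leq\Re z\leq1.$$
Let $f$ and $g$ be integrable simple functions. By \eqref{E:mult} and Plancherel's theorem, $z\mapsto\int(S_zf)g$ is continuous on the strip, holomorphic in its interior, and $O(e^{c|\Im z|})$.

For $\Re z=1$, \eqref{E:sup} and the fact that $e^{-\pr\eta x}\leq1$ on $\Omega$ give
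$$\nm{S_zf}_\infty\leq Ce^{c|\Im z|}\nm f_1.$$
For $\Re z=\theta_0$, the first inequality in \eqref{E:mult} and Theorem~\ref{T:pitt} give
$$\nm{S_zf}_2\leq Ce^{c|\Im z|}\nm f_{p_0}.$$
This holds first for test functions, and then for simple functions by approximation in $L^2\cap L^{p_0}$. In both estimates $C$ and $c$ are independent of $\eta$.

We now apply Stein's interpolation theorem \cite{STE} at $z=\theta$. With $\lambda=\frac{1-\theta}{1-\theta_0}=\frac2q$ we have
$$\theta=\lambda\theta_0+(1-\lambda),\qquad\frac1q=\frac\lambda2,\qquad\frac1p=\frac\lambda{p_0}+(1-\lambda).$$
Hence $\nm{T^\eta_\bs f}_q\leq C\nm f_p$, uniformly in $\eta$. By approximation in $L^2\cap L^p$ this holds for $f\in C_0^\infty(V)$. For such $f$, $T_\bs^\eta f$ tends pointwise to $R_\bs*f$ as $\eta\to0$, and Fatou's lemma concludes the proof.
\end{proof}

\section{The necessary conditions and the main theorem}

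\begin{lem}\label{L:scale}
If $R_\bs$ is of type $(p,q)$, then $\Re\bs=(\frac1p-\frac1q)\bt$.
\end{lem}
\begin{proof}
Let $N>0$ be the norm of the operator. By Lemma~\ref{L:sigma}(i), the image of $R_\bs$ under $\rho(h)$ is $\prod_jh_j^{-2s_j}R_\bs$. On the other hand
$$(\rho(h)_*R_\bs)*f=\big(R_\bs*(f\circ\rho(h))\big)\circ\rho(h)^{-1},$$
so convolution with this image has norm $(\det\rho(h))^{\frac1q-\frac1p}N$. The $h_j>0$ are arbitrary, and the lemma follows from \eqref{E:det}.
\end{proof}

The second condition comes from the boundary rays through the points $(1,u,Q(u))$. It does not require positivity.

\begin{pro}\label{P:nec}
Let $\Re\bs=\theta\bt$ with $0<\theta<1$. There exists $f\in C_0^\infty(V)$ such that $R_\bs*f\notin L^q(V)$ for every $q\leq q_\theta$.
\end{pro}
\begin{proof}
Let $k$ be an index with $n_k=\delta$. By Lemma~\ref{L:dim}, $V_{kj}=0$ for all $j<k$. We may therefore move the $k$-th row and column of blocks to the first place. This preserves (V1)--(V3) and the triangular form of $H$. It only permutes the $\tau_j$ and, up to positive constants, the $\sigma_j$, which are determined by Lemma~\ref{L:sigma}(i). So we assume that $n_1=\delta$, and then $\tau_1=\frac{\delta+2}2$.

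Let $\bs'$ be as in Lemma~\ref{L:rec}. Since $R'_{\bs'}\neq0$, there is $f'\in C_0^\infty(V')$ such that the smooth function $g=R'_{\bs'}*f'$ does not vanish at $0$. Let $\psi\in C_0^\infty(\R\oplus W)$ have integral one, and set $f=\psi\otimes f'$. We use the coordinates
$$x=(t,\,tu,\,tQ(u)+y),\qquad t>0,\ u\in W,\ y\in V',$$
in which $dx=t^{\delta}dt\,du\,dy$. In the integral of Lemma~\ref{L:rec} for $R_\bs*f(x)$, we write the variables of integration as $(t-a,(t-a)u-v)$. If $Q(u,v)$ denotes the polar form of $Q$, then
$$\frac{Q((t-a)u-v)}{t-a}=(t-a)Q(u)-2Q(u,v)+\frac{Q(v)}{t-a}.$$
Hence, for large $t$ and with a constant $c\neq0$,
\begin{multline*}
R_\bs*f(x)=c\iint(t-a)^{s_1-\tau_1}\psi(a,au+v)\\
\times g\Big(y+aQ(u)+2Q(u,v)-\frac{Q(v)}{t-a}\Big)\,da\,dv.
\end{multline*}
For bounded $u$ the integral is over a fixed compact set. So as $t\to\infty$, the function $t^{\tau_1-s_1}R_\bs*f(x)$ converges, locally uniformly in $(u,y)$, to
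$$G(u,y)=c\iint\psi(a,au+v)\,g\big(y+aQ(u)+2Q(u,v)\big)\,da\,dv.$$
This function is continuous and $G(0,0)=cg(0)\neq0$. It follows that
$$|R_\bs*f(x)|\geq c_1t^{-(1-\theta)\tau_1}$$
for some $c_1>0$, all $t\geq t_0$, and all $(u,y)$ in a neighbourhood of $(0,0)$. Therefore
$$\nm{R_\bs*f}_q^q\geq c_2\int_{t_0}^\infty t^{\delta-q(1-\theta)\tau_1}dt,\qquad c_2>0.$$
The integral diverges when $q(1-\theta)\frac{\delta+2}2\leq\delta+1$, that is, when $q\leq q_\theta$.
\end{proof}

We can now give the main result. The quantities $\bt$ and $\delta$ were defined in \eqref{D:tau}.

\begin{theo}[The Hardy--Littlewood--Sobolev Theorem]\label{T:HLS}
Let $\Omega$ be a homogeneous cone of rank $r$, let $\bs\in\C^r$ and $1\leq p<q\leq\infty$, and set $\theta=\frac1p-\frac1q$. Assume that at least one of the following holds:
\begin{enumerate}[(a)]
\item $R_\bs$ is a positive measure;
\item $\theta\geq\frac1{\delta+2}$;
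\item $p\leq2\leq q$.
\end{enumerate}
Then $R_\bs$ is of type $(p,q)$ if and only if $\Re\bs=\theta\bt$ and either $\theta=1$ or
\begin{equation}\label{E:range}
\min(q,p')>\frac{2(\delta+1)}{(\delta+2)(1-\theta)}.
\end{equation}
If instead $q\leq p$, a positive measure $R_\bs$ is of type $(p,q)$ if and only if $\bs=0$ and $p=q$.
\end{theo}
\begin{proof}
Let $p<q$. The conditions are necessary by Lemma~\ref{L:scale}, Proposition~\ref{P:nec} and \eqref{E:dual}. Assume conversely that they hold. If $\theta=1$, then $(p,q)=(1,\infty)$ and we use \eqref{E:sup}. So let $\theta<1$.

Case (c) is Proposition~\ref{P:suff}. In case (b) we have $q_\theta\geq2$, so \eqref{E:range} implies $p<2<q$ and we are in case (c). In case (a), $\bs=\theta\bt$. If $\delta\geq1$, Lemma~\ref{L:first} shows that we are in case (b).

There remains case (a) with $\delta=0$. Then $\Omega$ is an orthant, $R_\bs$ is a tensor product of Riemann--Liouville kernels of order $\theta$, and \eqref{E:range} says that $p>1$ and $q<\infty$. We apply the theorem of Hardy and Littlewood in each variable, exchanging the order of the norms by Minkowski's inequality.

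For the last statement, note that $s_j\geq0$ by \eqref{E:GW}. If $q\leq p$, Lemma~\ref{L:scale} then forces $\bs=0$ and $p=q$. Conversely, $R_0$ is the Dirac measure.
\end{proof}

Let now $\Omega$ be the cone of a simple Euclidean Jordan algebra of dimension $n$, rank $r$ and degree $d$, with determinant $\Delta$. Then $n_{kj}=d$ and $n=r+r(r-1)\frac d2$, so that $\tau_j=\frac nr$ and $\delta=(r-1)d=\frac{2n}r-2$. The distribution $R_\alpha=R_{(\alpha,\dots,\alpha)}$ has Laplace transform $\Delta^{-\alpha}$, up to a constant \cite[Ch.~VI and VII]{FK}. The theorem takes the following form.

\begin{cor}
Let $\frac12\leq\alpha<\frac nr$. Then $R_\alpha$ is of type $(p,q)$ if and only if
$$\frac1p-\frac1q=\frac{r\alpha}n\qquad\text{and}\qquad\min(q,p')>\frac{2n-r}{n-r\alpha}.$$
In particular, for $1\leq l\leq r-1$, the relatively invariant measure $R_{ld/2}$ on the boundary orbit of rank $l$ is of type $(p,q)$ if and only if
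$$\frac1p-\frac1q=\frac{ld}{2+(r-1)d}\qquad\text{and}\qquad\min(q,p')>\frac{2+2(r-1)d}{2+(r-1-l)d}.$$
\end{cor}

For $d=1$, the image of Lebesgue measure on $\R^{r\times l}$ under $Y\mapsto YY^T$ has Laplace transform proportional to $\det^{-l/2}$. This gives the example in the introduction.

\begin{rem}
Let $k$ be an integer with $1\leq k<\frac nr$. Every $u\in C_0^\infty(V)$ is a fixed multiple of $R_k*\Delta(\partial)^ku$. The corollary therefore yields the Sobolev inequality
$$\nm u_q\leq C\nm{\Delta(\partial)^ku}_p,\qquad\frac1p-\frac1q=\frac{rk}n,\quad\min(q,p')>\frac{2n-r}{n-rk}.$$
For $r=2$ and $k=1$ this is the known range for the wave operator \cite{OBE,HAR,JKL}.
\end{rem}

\begin{rem}
A cone and its dual need not have the same range. There are two mutually dual non-symmetric homogeneous cones in dimension five \cite{VIN}. For the first, $(n_{21},n_{31},n_{32})=(0,1,1)$. Then $R_{\theta\bt}$, $\theta>0$, is positive exactly when $\theta\geq\frac12$, and $q_\theta=\frac4{3(1-\theta)}$. For the second, $(n_{21},n_{31},n_{32})=(1,1,0)$. Then positivity holds exactly when $\theta\geq\frac13$, and $q_\theta=\frac3{2(1-\theta)}$.
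\end{rem}

\begin{rem}
Theorem~\ref{T:HLS} is complete for positive Riesz measures, but not for arbitrary Riesz distributions. It leaves out the non-positive $R_\bs$ with $0\leq\theta<\frac1{\delta+2}$ and $p,q$ strictly on the same side of $2$. For $\theta>0$ the condition \eqref{E:range} is still necessary there, by Proposition~\ref{P:nec}. We make no claim about its sufficiency, which for the light cone is a problem of cone multiplier type.
\end{rem}

\appendix

\section{An estimate for paraboloids}

The following estimate is a standard one. We include its proof because we need it for all signatures, with the exact dependence on the quadratic form. For $f$ on $\R\times\R^m$, $m\geq0$, we write
$$\wh f(a,b)=\iint e^{-i(at+2\pr bw)}f(t,w)\,dt\,dw.$$

\begin{pro}\label{P:parab}
Let $0\leq\theta<\frac1{m+2}$ and $\frac1p=\frac12+\theta$. There is a constant $C=C(m,\theta)$ such that, for every invertible real symmetric $m\times m$ matrix $B$ and every $f\in C_0^\infty(\R\times\R^m)$,
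$$\iint\big|a-\pr{B^{-1}b}b\big|^{-\theta(m+2)}|\wh f(a,b)|^2da\,db\leq C|\det B|^\theta\nm f_p^2.$$
\end{pro}
\begin{proof}
For $\theta=0$ this is Plancherel's theorem, so let $\theta>0$. Write $B=L^TJL$, where $J$ is diagonal with entries $\pm1$, and let $g(t,w)=f(t,L^{-1}w)$. Then $\wh f(a,L^Tb)=|\det L|^{-1}\wh g(a,b)$. So the left hand side for $(B,f)$ is $|\det L|^{-1}$ times the one for $(J,g)$. Moreover
$$|\det L|^{-1}\nm g_p^2=|\det L|^{\frac2p-1}\nm f_p^2=|\det B|^\theta\nm f_p^2.$$
We may thus assume that $B=J$.

Let $U(t)$ be the unitary group on $L^2(\R^m)$ with multiplier $e^{-it\pr{Jb}b}$. Its convolution kernel has constant modulus $C|t|^{-m/2}$. By the Riesz--Thorin theorem,
\begin{equation}\label{E:disp}
\nm{U(t)h}_{p'}\leq C|t|^{-m\theta}\nm h_p.
\end{equation}
Set $f_t=f(t,\cdot)$ and $\gamma=\theta(m+2)\in(0,1)$. We substitute $a=\lambda+\pr{Jb}b$ and use Plancherel's theorem in $b$. Since the Fourier transform of $|\lambda|^{-\gamma}$ is a multiple of $|t|^{\gamma-1}$, the left hand side is a multiple of
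$$\int|\lambda|^{-\gamma}\Big\lVert\int e^{-i\lambda t}U(t)f_t\,dt\Big\rVert_2^2d\lambda=c\iint|t-t'|^{\gamma-1}\big(U(t-t')f_t,f_{t'}\big)_{L^2}\,dt\,dt'.$$
By \eqref{E:disp} and H\"older's inequality, this is at most
$$C\iint|t-t'|^{2\theta-1}\nm{f_t}_p\nm{f_{t'}}_p\,dt\,dt'.$$
Here $0<2\theta<1$ and $\frac1p-\frac1{p'}=2\theta$. The theorem of Hardy and Littlewood bounds the last integral by $C\nm f_p^2$.
\end{proof}

\end{document}
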